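\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{Question}{Question}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\O{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cB{{\mathcal B}}
\def\bG{{\mathbf G}}
\def\bT{{\mathbf T}}
\def\q{{\mathfrak q}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\def\fr{{\mathfrak r}}
\def\fn{{\mathfrak n}}
\def\fc{{\mathfrak c}}
\def\A{{\rm A}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
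\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Prime decomposition and prescribed Iwasawa $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $\Gamma$ any non-trivial uniform pro-$p$ group. We show that every integer $n\geq 0$ is the $\mu$-invariant of a $\Gamma$-extension of number fields which is unramified outside $p$ and whose Iwasawa module is torsion. The base field can be taken of degree $O(\sqrt{n\log n})$, and of bounded degree when $\Gamma$ is solvable. The proof constructs $\Gamma$-extensions with many completely split primes, along which the class groups have bounded $p$-rank.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a uniform pro-$p$ group $\Gamma\neq 1$. To a finitely ramified extension $L/K$ of a number field with Galois group $\Gamma$ one attaches the $\Z_p[[\Gamma]]$-module $\X(L/K)$, the inverse limit of the $p$-class groups of the finite layers. Its $\mu$-invariant $\mu_{L/K}$ measures the size of its $p$-power torsion. Which values can $\mu_{L/K}$ take, and how large must $K$ be?

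For $\Gamma=\Z_p$, Iwasawa \cite{Iw} showed that $\mu$ is unbounded, and Ozaki \cite{Oz1} that it takes every value. Hubbard and Washington \cite{HW} computed it in many of Iwasawa's examples. Hajir and Maire \cite{HM} conjectured that $\mu$ is unbounded whenever $\Gamma$ has a fixed-point-free automorphism of order $m$ prime to $p$. They proved this assuming that some $p$-rational field is cyclic of degree $m$ over a totally imaginary field, which holds if $p$ is regular and $m$ is an odd divisor of $p-1$. Tateno \cite{Ta} obtained unbounded $\mu$ for a non-abelian group $\Z_3\rtimes\Z_3$. All these groups are solvable.

We determine the set of values of $\mu$ with no hypothesis on $p$ or on $\Gamma$.

\begin{maintheo}\label{A}
For every integer $n\geq0$ there is a $\Gamma$-extension $L'/F$ of a number field, unramified outside $p$, such that $\X(L'/F)$ is a torsion module and
$$\mu_{L'/F}=n,\qquad [F:\Q]\leq C_\Gamma\sqrt{(n+2)\log (n+2)},$$
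where $C_\Gamma$ depends only on $\Gamma$. If $\Gamma$ is solvable, one can take $L'=LF$, where $L/K$ is a $\Gamma$-extension independent of $n$ and $F/K$ is cyclic of degree $p$.
\end{maintheo}

In particular even the ratio $\mu_{L'/F}/[F:\Q]$ is unbounded, for every $\Gamma$. A Lie algebra with a fixed-point-free automorphism of finite order is solvable \cite{BM}, so we also get:

\begin{coro}
The conjecture of Hajir and Maire holds for every $p$, with base fields of bounded degree.
\end{coro}

As in \cite{Iw} and \cite{HM}, the $\mu$-invariant comes from primes that split completely. We deduce Theorem \ref{A} from the following statement, in which the implied constants depend only on $\Gamma$.

\begin{maintheo}\label{B}
For every integer $t\geq2$ there is a $\Gamma$-extension $L/K$, unramified outside $p$, with $\mu_{2p}\subset K$ and $[K:\Q]\asymp t\log t$, such that:
\begin{enumerate}
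\item[$(i)$] the class groups of the finite layers of $L/K$ have bounded $p$-rank;
\item[$(ii)$] the number of primes $v\nmid p$ of $K$ that split completely in $L$ is $\gg t\,[K:\Q]$, and is infinite if $\Gamma$ is solvable.
\end{enumerate}
\end{maintheo}

Two changes are made to the strategy of \cite{HM}. First, the fixed-point-free automorphism is replaced by a \emph{metacyclic} group without fixed vectors, which serves as the decomposition group of tamely ramified primes. Such groups exist for every simple $p$-adic Lie algebra. They have the shape of the depth-zero Langlands parameters of DeBacker and Reeder \cite{DR}. Second, $p$-rationality is replaced by the surjectivity of a cup product, which we force by two base changes.

Several ideas in the second part have earlier sources. Cup product conditions of this kind appear in the work of Labute \cite{La} and Schmidt \cite{Sc} on mild groups. Our first base change lowers Selmer ranks by twisting, in the manner of Mazur and Rubin \cite{MR}. The second absorbs tame ramification while preserving a class group, as in Ozaki \cite{Oz2} and Hajir--Maire--Ramakrishna \cite{HMR}.

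We do not reach bounded degree for all groups, and leave the following open (see \S\ref{degree}).

\begin{Question}
If $\Gamma$ is not solvable, can $[F:\Q]$ in Theorem \ref{A} be bounded independently of $n$?
\end{Question}

\section*{Notations}

For a pro-$p$ group $P$ we put $P_1=P$ and $P_{i+1}=P_i^p[P_i,P]$. For an abelian group $B$ we put $d_pB=\dim_{\fq_p}B/p$. A compact $p$-adic analytic group \emph{covers} another one if it has an open subgroup mapping onto it. This relation is transitive.

For a number field $M$, let $\A(M)$ be its $p$-class group, $\Cl'(M)$ the class group of $\O_M[1/p]$, and $S_p(M)$ its set of $p$-adic places. We write $G_M$ for its absolute Galois group, $M^{(p)}$ for its maximal pro-$p$ extension unramified outside $p$, and
$$G_p(M)=\Gal(M^{(p)}/M),\qquad \delta(M)=\dim H^2(G_p(M),\fq_p).$$

\section{Arithmetic background}

\subsection{Iwasawa modules}

Put $\Lambda=\Z_p[[\Gamma]]$ and $\Omega=\Lambda/p$. These are noetherian domains. Let $Q(\Omega)$ be the skew field of fractions of $\Omega$. For a finitely generated $\Lambda$-module $\X$, one defines
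$$r(\X)=\rk_\Omega\X[p],\qquad \mu(\X)=\sum_{i\geq0}\rk_\Omega \X[p^{i+1}]/\X[p^i].$$
By Howson \cite{Ho}, $\mu$ is additive on torsion modules and $\rk_\Omega(\X/p)=r(\X)+\rk_\Lambda\X$. Call $\X$ \emph{negligible} if $\rk_\Omega(\X/p)=0$. Equivalently, $\X$ is torsion and $\mu(\X)=0$. Thus negligible modules are stable under submodules, quotients and extensions.

By Harris \cite{Ha} (see also \cite{Pe}), a finitely generated $\Omega$-module satisfies
\begin{equation}\label{harris}
\dim_{\fq_p}\X_{\Gamma_i}=(\rk_\Omega\X+o(1))\,[\Gamma:\Gamma_i]\qquad(i\to\infty).
\end{equation}
The module $\X(L/K)$ is the Galois group of the maximal unramified abelian pro-$p$ extension of $L$, and it is finitely generated \cite{Pe}.

\subsection{Cohomology with compact support}\label{coh}

Let $M\supset\mu_{2p}$, so that $M$ is totally imaginary. We identify $\mu_p$ with $\fq_p$, and $H^1(M,\fq_p)$ with $M^\times/p$. The group $G_p(M)$ is finitely presented of cohomological dimension at most $2$, and has the same $\fq_p$-cohomology as $\O_M[1/p]$. Moreover
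\begin{equation}\label{delta}
\delta(M)=d_p\Cl'(M)+|S_p(M)|-1\geq d_p\A(M)-1.
\end{equation}

For a finite set $Q$ of primes not above $p$, let $H^i_c(M,Q)$ be the cohomology of the mapping fibre of
$$R\Gamma(\O_M[1/pQ],\fq_p)\longrightarrow\bigoplus_{w|p}R\Gamma(M_w,\fq_p).$$
One has $H^0_c(M,Q)=0$. Put $Y(M)=H^1_c(M,\emptyset)$ and $Z(M)=H^2_c(M,\emptyset)$. We use the following standard facts (Poitou--Tate duality and localization; see \cite[Chapters VIII, X]{NSW} and \cite[Chapter II]{Mi}).

\begin{enumerate}
\item[(C1)] There is an exact sequence $0\to\fq_p\to\fq_p^{S_p(M)}\to Y(M)\to\Hom(\Cl'(M),\fq_p)\to0$. We denote the last map by $y\mapsto\bar y$.
\item[(C2)] The cup product makes $Y(M)$ dual to $H^2(G_p(M),\fq_p)$, and $Z(M)$ dual to $H^1(G_p(M),\fq_p)$. So $Z(M)$ is the Frattini quotient of $G_p(M)$. The boundary map $\bigoplus_{w|p}M_w^\times/p\to Z(M)$ is the sum of the reciprocity maps $\rec_w$. Its kernel is the image of $H^1(G_p(M),\fq_p)$ and its cokernel is $\Cl'(M)/p$.
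\item[(C3)] There is an exact sequence
$$0\to Y(M)\to H^1_c(M,Q)\to\fq_p^Q\xrightarrow{\ \q\mapsto\Frob_\q\ }Z(M)\to H^2_c(M,Q)\xrightarrow{\rm residues}\fq_p^Q.$$
\item[(C4)] Let $x\in H^1(\O_M[1/pQ],\fq_p)$ and $y\in Y(M)$. Up to sign, the residue of $x\cup y\in H^2_c(M,Q)$ at $\q$ is $\ord_\q(x)\bar y(\q)$. If $y$ comes from $(\lambda_w)\in\fq_p^{S_p(M)}$, then up to sign $x\cup y$ is the image of $\sum_w\lambda_w\rec_w(x)$.
\end{enumerate}

\subsection{Characters with prescribed ramification}

Let $K\supset\mu_{2p}$, let $\Sigma\supset S_p(K)$ be a finite set of primes, and fix a group isomorphism $\mu_{p^k}\simeq\Z/p^k$. Let $\mathcal V_\Sigma$ be the finite group of $u\in K^\times/p^k$ whose valuations outside $\Sigma$ are divisible by $p^k$. For $g\in G_{K(\mu_{p^k})}$, let $\langle g,u\rangle\in\Z/p^k$ be the Kummer pairing.

\begin{lemm}\label{char}
Let $\psi_v:K_v^\times\to\Z/p^k$ be characters, for $v\in\Sigma$. Let $q_1,\dots,q_m\notin\Sigma$ be distinct primes having Frobenius elements $g_i\in G_{K(\mu_{p^k})}$. Suppose that $\sum_v\psi_v(u)+\sum_i\langle g_i,u\rangle=0$ for all $u\in\mathcal V_\Sigma$. Then some $\psi:G_K\to\Z/p^k$ has components $\psi_v$ at $\Sigma$, is surjective on inertia at each $q_i$, and is unramified elsewhere.
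\end{lemm}

\begin{proof}
The $\psi_v$ and the power residue symbols at the $q_i$ define a character of $\prod_{v\in\Sigma}K_v^\times/p^k\times\prod_{v\notin\Sigma}\O_v^\times/p^k$ which is trivial on global elements. It therefore extends to the id\`ele class group modulo $p^k$.
\end{proof}

\section{Automorphisms of $p$-adic analytic groups}

\subsection{Fixed points}

Let $E/\Q_p$ be finite, with residue field $\fq_q$ and uniformizer $\pi$. Let $\breve E$ be the completion of its maximal unramified extension. For a semisimple group $\bG$ over $E$, we use the Kottwitz homomorphism $\kappa$, which maps $\bG(\breve E)$ to the inertia coinvariants of the finite group $\pi_1(\bG)$ and commutes with Frobenius. The set $H^1(E,\bG)$ is in bijection with the Galois coinvariants of $\pi_1(\bG)$, and an unramified cocycle with value $b$ at Frobenius corresponds to the class of $\kappa(b)$ \cite{Ko}.

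By Zsigmondy's theorem, for each $e\geq2$ there is an integer $m$ prime to $p$, equal to an odd prime, to $4$ or to $9$, such that $q$ has order $e$ modulo $m$. Let $\zeta_e$ be a root of unity of order $m$. Note that $(\Z/m)^\times$ is cyclic, so $q^{e/2}\equiv-1 \pmod m$ when $e$ is even.

\begin{prop}\label{simple}
Let $\bG$ be an absolutely simple adjoint group over $E$. There are $\tau,\varphi\in\Aut(\bG)(E)$ of finite order such that $\varphi$ normalizes $\langle\tau\rangle$ and no non-zero vector of $\Lie\bG$ is fixed by both. The order of $\tau$ is prime to $p$, and it divides an odd prime, $4$ or $9$.
\end{prop}

\begin{proof}
Let $\bG_0$ be the split pinned form of $\bG$, with torus $\bT$ and Weyl group $W$. The quasi-split inner form $\bG^*$ of $\bG$ is given by a surjection of $G_E$ onto a group $\Theta$ of pinned automorphisms. We speak of the \emph{unramified case} if this surjection is unramified, and then write $\vartheta$ for the image of Frobenius. Otherwise we speak of the \emph{ramified case}.

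We first find an automorphism $y$ of the root system and a torsion point $\tau\in\bT(\breve E)$ such that $y(\tau)^q=\tau$ and no root is trivial on $\tau$. In the unramified case we require $y\in W\vartheta$. In the ramified case we require $y\in W$, with $y$ and $\tau$ fixed by $\Theta$. For the classical types, $\tau$ is described by its eigenvalues in the standard representation.

\begin{itemize}
\item Inner $A_{n-1}$: $y$ is an $n$-cycle, and the eigenvalues are $\zeta_n^{q^i}$, $0\leq i<n$.
\item Unramified ${}^2A_{n-1}$: let $n'$ be the largest odd integer $\leq n$. Then $-y$ is an $n'$-cycle, and the eigenvalues are $\zeta_{2n'}^{(-q)^i}$, $0\leq i<n'$, together with $1$ if $n$ is even.
\item $B_n$, $C_n$, unramified ${}^2D_n$: $y$ is a negative $n$-cycle, and the eigenvalues are $\zeta_{2n}^{q^i}$, $0\leq i<2n$, together with $1$ for $B_n$. For ramified ${}^2A_{2n}$ and ${}^2A_{2n-1}$, use the data for $B_n$ and $C_n$ in $\bG_0^\Theta$.
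\item Inner $D_n$, ramified ${}^2D_n$: $y$ has negative cycles of lengths $n-1$ and $1$, and the eigenvalues are $\zeta_{2n-2}^{q^i}$, $0\leq i<2n-2$, together with $1,1$.
\item $G_2$, ramified trialitarian $D_4$: $y=c^2$ for a Coxeter element $c$ of $G_2$, and $\tau={\rm diag}(\zeta_3,\zeta_3^q,\zeta_3^{q^2})\in{\rm SL}_3\subset G_2$.
\item $F_4$, $E_6$, $E_7$, $E_8$, unramified ${}^3D_4$: $y$ is a twisted Coxeter element of $W\vartheta$, except for ramified ${}^2E_6$, where it is a Coxeter element fixed by $\Theta$. Its order $h$ is $12$, $18$ or $30$. The primitive $h$th roots of unity are simple eigenvalues of $y$, and their eigenvectors lie on no root hyperplane \cite{Sp}. Let $\ell\geq13$ be the prime order of $\zeta_h$, and let $\tau\in\bT[\ell]$ be an eigenvector of $y$ for $q^{-1}$. For ramified ${}^2E_6$ it lies in the torus of $F_4$.
\end{itemize}

Only the last item needs comment. The roots trivial on $\tau$ form a $y$-stable subsystem $\Phi'$ of the root system $\Phi$. Suppose it is not empty. Then $\Phi'$ is not orthogonal to the eigenvectors above, so all the eigenvalues of order $h$ occur in $\Q\Phi'$. The torsion of $\Z\Phi/\Z\Phi'$ involves only primes $\leq5$. Hence $y$ has no eigenvalue of order $h$ on $(\Z\Phi/\Z\Phi')\otimes\fq_\ell$. But $\tau$ is a non-zero linear form on this space with such an eigenvalue, a contradiction.

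Thus the fixed space of $\tau$ is $\Lie\bT$. Apart from ramified ${}^2A_{2n}$ and ramified trialitarian $D_4$, the element $y$ has no non-zero fixed vector there. Then any lift of $y$ has finite order, since a power of it lies in the finite group $\bT^y$. Let $n_w\in\bG_0(\Z)$ be the Tits lift of $w\in W$. It is fixed by $\Theta$ if $w$ is.

In the unramified case write $y=w\vartheta$, and put $b=\lambda(\pi)n_w$ and $\varphi=b\vartheta$, for a cocharacter $\lambda$ of $\bT$. The twist of $\bG^*$ by $b$ is the twist of $\bG_0$ by the unramified homomorphism $\Frob\mapsto\varphi$. For this twist $\varphi$ is rational, and so is $\tau$ because $y(\tau)^q=\tau$. As $\lambda$ varies, $\kappa(b)$ takes all values, so one of these twists is $\bG$.

In the ramified case put $\varphi=b=un_y$, where $u$ is an $E$-point of the standard maximal torus of $\bG^*$. Again $\varphi$ and $\tau$ are rational for the twist of $\bG^*$ by $\Frob\mapsto b$. If $|\Theta|=2$, take for $u$ the norm of $\lambda(\pi')$, with $\pi'$ a uniformizer of the splitting field. Then $\kappa(b)$ takes all values, and we conclude as before.

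In the two excluded cases $H^1(E,\bG^*)$ is trivial, so any twist of this kind is $\bG$. For ${}^2A_{2n}$ take $b=n_y$ and $\varphi=n_y^n\vartheta_0$, where $\vartheta_0$ generates $\Theta$. For $D_4$ take $b=n_c^2$ and $\varphi=n_c^3$. In both cases $\varphi$ commutes with $b$ and acts as $-1$ on $\bT$.
\end{proof}

\subsection{Covering a uniform group}

\begin{prop}\label{cover}
The group $\Gamma$ is covered by a compact $p$-adic analytic group $\G=\cR\rtimes\cS$, where $\cR$ is pro-$p$ and $\Lie\cS$ is semisimple or zero, with the following property. There are an open normal pro-$p$ subgroup $P\supset\cR$ and elements $\tau,\varphi\in\cS$ such that:
\begin{enumerate}
\item[$(i)$] $\tau$ has finite order prime to $p$, and $\varphi$ normalizes $\langle\tau\rangle$;
\item[$(ii)$] every element of $\varphi P$ that normalizes $\langle\tau\rangle$ has finite order.
\end{enumerate}
If $\Gamma$ is solvable, one can take $\tau=1$.
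\end{prop}

The radical will be handled by the next lemma. Congruences between eigenvalues are taken modulo the maximal ideal of $\overline\Z_p$. Recall that every compact subset of a unipotent $p$-adic group lies in a compact open subgroup.

\begin{lemm}\label{nilp}
Let $\cB$ be a compact $p$-adic analytic group and $\varphi\in\cB$. Let an open subgroup $B\subset\cB$ act on a nilpotent $\Q_p$-Lie algebra $\fn$, stabilizing a compact open subgroup $U\subset\exp\fn$. Then there are a finite cyclic group $\langle z\rangle$ and an analytic pro-$p$ group $U'$ with an action of $\cB\times\langle z\rangle$, such that $U'\rtimes(\cB\times\langle z\rangle)$ covers $U\rtimes B$, and $\varphi z$ has no eigenvalue $\equiv1$ on $\Lie U'$.
\end{lemm}

\begin{proof}
Let $\fn$ have class at most $c$, and put $V={\rm Ind}_B^{\cB}\fn$. Choose $e\geq1$ such that all eigenvalues of $\varphi^e$ on $V$ are $\equiv1$. Take $f>ec$ and a root of unity $\zeta$ of order $p^f-1$. Let $\fn'$ be the free nilpotent Lie algebra of class $c$ on the $\Q_p$-space $V\otimes\Q_p(\zeta)$, with $z$ acting on the generators as $1\otimes\zeta$.

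There is a $B$-equivariant surjection $\fn'\to\fn$. Take for $U'$ a compact open subgroup of $\exp\fn'$, stable under $\cB\times\langle z\rangle$, whose image contains $U$. Each eigenvalue of $(\varphi z)^e$ on $\fn'$ is $\equiv\zeta^a$, where $a>0$ is a sum of at most $ec$ powers of $p$. A positive multiple of $p^f-1$ has digit sum at least $f$ in base $p$, so $\zeta^a\not\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\fg$ be the $\Q_p$-Lie algebra of $\Gamma$ and $\fr$ its radical. Each $\gamma\in\Gamma$ acts on $\fg$ as $\exp(\ad X)$, where $\ad X$ is divisible by $2p$ on a lattice \cite{DSMS}.

\smallskip
\emph{Step 1: the semisimple quotient.} Write $\fg/\fr=\prod_i\Lie\bG_i$, with $\bG_i$ absolutely simple and adjoint over a finite extension $E_i$ of $\Q_p$. Let $E'/E_i$ be unramified and let $a\in\O_{E'}$ have trace $1$. The automorphism $\exp(a\ad X)$ lies in the identity component $\bG_i(E')$, being given by a power series in $a$ that converges on the closed unit disc. The product of its Galois conjugates is the image of $\gamma$. Taking $[E':E_i]$ sufficiently divisible, we see that $\kappa$ kills the image of $\Gamma$ in $\bG_i(E_i)$.

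This image fixes a point of the building, so it lies in a parahoric subgroup \cite{HR}. Being pro-$p$, it lies in an Iwahori subgroup, and so fixes a closed alcove pointwise. Let $\tau_i,\varphi_i$ be given by Proposition \ref{simple}. They generate a finite group, which after conjugation fixes a point of that alcove. The stabilizer $J_i$ of this point in $\Aut(\bG_i)(E_i)$ is compact open, and contains $\tau_i$, $\varphi_i$ and the image of $\Gamma$.

Choose an integer $g$ which is a primitive root modulo the order of each $\tau_i$, and $f_i\geq1$ with $\varphi_i\tau_i\varphi_i^{-1}=\tau_i^{g^{f_i}}$. Put $\cS_0=\prod_i(J_i\wr\Z/f_i)$. Let $\tau$ have components $(\tau_i,\tau_i^g,\dots,\tau_i^{g^{f_i-1}})$. Let $\varphi_0\in\cS_0$ be the twisted shift which acts on $J_i^{f_i}$ by
$$(x_1,\dots,x_{f_i})\mapsto(x_2,\dots,x_{f_i},\varphi_ix_1\varphi_i^{-1}).$$
Then $\varphi_0\tau\varphi_0^{-1}=\tau^g$, and $\tau,\varphi_0$ have no common non-zero fixed vector in $\Lie\cS_0$. If $\Gamma$ is solvable then $\cS_0=1$.

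\smallskip
\emph{Step 2: a Levi decomposition.} Let $\fs$ be a Levi subalgebra of $\fg$, let $\fc$ be a Cartan subalgebra of the centralizer of $\fs$ in $\fr$, and put $\fn=[\fg,\fr]$. The normalizer of the pair $(\fs,\fc)$ in $\fg$ is $\fs\times\fc$, and all such pairs are conjugate under $\exp(\ad\fn)$ \cite[I \S6.8, VII \S3.4]{Bo}.

Embed $\Gamma$ in some ${\rm GL}_m(\Q_p)$. Then $\fn$ consists of nilpotent matrices. Let $U\subset\exp\fn$ be a compact open subgroup normalized by $\Gamma$, and let $B$ be the normalizer of $(\fs,\fc)$ in the pro-$p$ group $U\Gamma$. As $\Gamma$ is finitely generated, $U\Gamma=UB$ if $U$ is large enough. Since $\Gamma$ is open in $U\Gamma$, the group $U\rtimes B$ covers $\Gamma$.

The eigenvalues on $\fg$ of an element of $B$ are those of an element of $\Gamma$. They lie in $1+2p\overline\Z_p$, which contains no non-trivial root of unity. An open subgroup of $B$ acts unipotently on $\fc$, and hence so does $B$. Let $B_\fs$ be a closed normal subgroup of $B$ with Lie algebra $\fs$, small enough to act faithfully on $\fs$. The pro-$p$ group $B/B_\fs$ acts unipotently on its Lie algebra. So an open subgroup of it lies in a finite term of the upper central series, and $B/B_\fs$ is nilpotent. It is thus a quotient of a free nilpotent pro-$p$ group $U_0$ of finite rank, which is compact open in a unipotent group. The map $B\to B/B_\fs\times\prod J_i$ is injective with open image. Therefore $U_0\times\cS_0$ covers $B$.

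\smallskip
\emph{Step 3: conclusion.} Apply Lemma \ref{nilp} to $(\cS_0,\varphi_0)$ acting trivially on $U_0$. This gives a group $\cB=U_0'\rtimes(\cS_0\times\langle z_0\rangle)$ with an open subgroup mapping onto $B$. Apply the lemma again to $(\cB,\varphi_0z_0)$, this open subgroup, and $U$. This gives $\G=U'\rtimes(\cB\times\langle z\rangle)$, which covers $\Gamma$. Put
$$\cR=U'\rtimes U_0',\qquad\cS=\cS_0\times\langle z_0\rangle\times\langle z\rangle,\qquad\varphi=\varphi_0z_0z.$$
Let $P$ be the preimage of a small open normal pro-$p$ subgroup of $\cS$, and let $\varphi'\in\varphi P$. On $\Lie\cR$ the characteristic polynomials of $\varphi'$ and $\varphi$ agree modulo $p$, since $P$ is normal and pro-$p$. So $\varphi'$ has no non-zero fixed vector there. On $\Lie\cS$ the map $(\tau-1,\varphi'-1)$ is injective if $P$ is small enough. Thus the centralizer of $\{\tau,\varphi'\}$ in $\G$ has zero Lie algebra, and is finite. If $\varphi'$ normalizes $\langle\tau\rangle$, a power of $\varphi'$ lies in this centralizer.
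\end{proof}

\subsection{Lifts}\label{lifts}

Let $P$ be an open normal pro-$p$ subgroup of a compact $p$-adic analytic group $\G$. Put
$$\Delta=\G/P,\qquad\Pi=P/P_2,\qquad C_i=[P_i,P].$$
The commutator map $P_i\times P\to C_i/C_{i+1}$ is bimultiplicative and killed by $p$. Hence $C_1/C_2$ is an $\fq_p$-space of dimension at most $(\dim\Pi)^2$, and $P_i/C_{i+1}$ is abelian for $i\geq2$.

Let $G$ be a profinite group with ${\rm cd}_pG\leq2$, given with a surjection onto $\Delta$. Suppose that the kernel $G^0$ is a finitely presented pro-$p$ group with $H^2(G^0,\fq_p)\neq0$. The functor $H^2$ is right exact, and corestriction from $G^0$ to $G$ is onto in degree $2$.

\begin{defi}
A class $x\in H^1(G^0,\Pi)$ is \emph{rich} if the cup product with $x$ maps $H^1(G^0,\Z_p)$ onto $H^2(G^0,\Pi)$. Let $N\subset P_2$ be closed and normal in $\G$. A homomorphism $\rho:G\to\G/N$ over $\Delta$ is \emph{rich} if the induced map $G^0\to\Pi$ is a rich class.
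\end{defi}

A rich class cannot take its values in a proper subspace of $\Pi$. So rich homomorphisms are surjective.

\begin{lemm}\label{stab}
Let $\rho:G\to\G/N$ be rich, and let $B$ be a finitely generated $\Z_p$-module with a continuous action of $\G/N$. Then $H^2(G,B)\to H^2(G,B_P)$ is bijective.
\end{lemm}

\begin{proof}
Passing to the limit, we may assume $B$ finite and $N$ open. Let $R=\Z_p[P/N]$, with augmentation ideal $I$ and maximal ideal $\mathfrak m$. The connecting map $H^1(G^0,\Z_p)\to H^2(G^0,I)$ is a map of right $R$-modules. By right exactness, its target modulo $\mathfrak m$ is $H^2(G^0,I/I\mathfrak m)=H^2(G^0,\Pi)$, and the induced map is the cup product with the class of $\rho$, up to sign. By Nakayama's lemma the connecting map is onto. So $H^2(G^0,I)\to H^2(G^0,R)$ is zero.

Writing $B$ as a quotient of $R^m$, we deduce that $H^2(G^0,IB)\to H^2(G^0,B)$ is zero. By corestriction the same holds for $G$, which proves the lemma.
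\end{proof}

\begin{prop}\label{lift}
If there is a rich homomorphism $G\to\G/C_2$, there is a rich homomorphism $G\to\G$.
\end{prop}

\begin{proof}
Let $i\geq2$ and let $\rho_i:G\to\G/C_i$ be rich. Put $B=P_i/C_{i+1}$, so that $B_P=P_i/C_i$. The obstruction to lifting $\rho_i\bmod P_i$ to $\G/C_{i+1}$ lies in $H^2(G,B)$. Its image in $H^2(G,B_P)$ vanishes because $\rho_i$ exists. By Lemma \ref{stab} it is zero. We obtain $\rho_{i+1}:G\to\G/C_{i+1}$ congruent to $\rho_i$ modulo $P_i$, and the maps $\rho_i\bmod P_i$ form a compatible system.
\end{proof}

\section{Proof of the main result}

\subsection{The principle}

Following Iwasawa, we make split primes ramify in an extension of degree $p$. Genus theory then bounds the class groups from below. To get an exact value we also choose the local extensions at these primes.

\begin{prop}\label{principle}
Let $L/K$ be a $\Gamma$-extension unramified outside $p$, with $\mu_{2p}\subset K$ and $\X(L/K)$ negligible. Let $n\geq0$, and suppose that at least $n+r_2(K)$ primes $v\nmid p$ split completely in $L$. Then there is a cyclic extension $F/K$ of degree $p$, not contained in $L$, such that $\X'=\X(LF/F)$ is torsion and $\mu(\X')=r(\X')=n$.
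\end{prop}

\begin{proof}
For a finite set $T$ of primes of $K$ not above $p$, let $\X_T$ be the Galois group of the maximal abelian extension of $L$ of exponent $p$ unramified outside $T$.

Suppose that $T$ splits completely in $L$. For $v\in T$, the choice of a prime of $L$ above $v$ gives a reciprocity map $K_v^\times/p\to\X_T$. We write $K_v^\times/p$ additively, with a basis formed by a unit $u_v$ and a uniformizer $\pi_v$. As $\X_\emptyset$ is $\Omega$-torsion, the $u_v$ span $V_T=Q(\Omega)\otimes_\Omega\X_T$. Removing a prime from $T$ lowers $\dim V_T$ by at most $1$.

The ray class group modulo $T$ of a layer $K_i=L^{\Gamma_i}$ has $p$-rank at least $(|T|-r_2(K))[K_i:K]$, since the units of $K_i$ have $p$-rank $r_2(K_i)$. On passing from $K_i$ to $L$ we lose at most $\dim\Gamma$ independent characters. By \eqref{harris}, $\dim V_T\geq|T|-r_2(K)$. So we can choose $T$ with $\dim V_T=n$.

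There are $\eta_v\in\{\pi_v,\pi_v+u_v\}$ which also span $V_T$. Indeed, replace the $u_v$ one at a time. If the other vectors span only a hyperplane, it does not contain $u_v$, so it misses one of the two candidates.

By Dirichlet's theorem for ray classes, there is $\alpha\in K^\times$ with the following properties. It is a $p$th power at the places above $p$. For $v\in T$, the norms from $K_v(\sqrt[p]\alpha)$ form the line $\langle\eta_v\rangle$. Outside $T$ and $p$, its divisor is a single prime $q$. We can also take $q$ not completely split in $L$, since the split primes have density zero. Put $F=K(\sqrt[p]\alpha)$ and $L'=LF$, and let $g$ generate $\Gal(L'/L)$. The extension $F/K$ is ramified exactly at $T'=T\cup\{q\}$.

An inertia element above $q$ in $\X_{T'}$ is fixed by a non-trivial decomposition group in $\Gamma$, so it is $\Omega$-torsion. Hence $Q(\Omega)\otimes\X_{T'}=V_T$.

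Let $\mathcal Y$ be the Galois group over $L$ of the maximal abelian pro-$p$ extension of $L$ which is unramified over $L'$. It contains $\X'/(g-1)\X'$ with index $p$. Its inertia subgroups are killed by $p$, and the quotient by them is $\X(L/K)$. So $p\mathcal Y$ is negligible. By Abhyankar's lemma, $\mathcal Y/p=\X_{T'}$.

Let $\mathcal D\subset\X'$ be generated by the Frobenius elements of the primes above $T$. Its image in $\X_{T'}$ is the submodule generated by the $\eta_v$. By the choice of the $\eta_v$, the quotient of $\mathcal Y$ by the image of $\mathcal D$ is negligible. So is its submodule $\X'/(\mathcal D+(g-1)\X')$. As $(g-1)^p\equiv0\pmod p$, it follows that $\X'/\mathcal D$ is negligible.

Now $g$ fixes the primes above $T$, so it acts trivially on $\mathcal D$. Thus $(g-1)\X'$ is a quotient of $\X'/\mathcal D$, and is negligible. Therefore $\X'\to\X_{T'}$ has negligible kernel and finite cokernel. Since $\X_{T'}$ is an $\Omega$-module of rank $n$, the proposition follows.
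\end{proof}

\subsection{The initial extension}\label{initial}

We turn to Theorem \ref{B}. Fix $\G,\cS,P,\tau,\varphi$ as in Proposition \ref{cover}, and use the notation of \S\ref{lifts}. Since $P/C_2$ is nilpotent and $\Lie\cS$ is semisimple, the image $\widetilde\Delta$ of $\cS$ in $\G/C_2$ is finite. It maps onto $\Delta$, and the kernel is a $p$-group. Fix a free action of $\widetilde\Delta$ on $N\geq5$ letters. The next lemma is a quantitative form of a device of Fr\"ohlich \cite{Fr}.

\begin{lemm}\label{base}
Fix $a\geq2$. For each $t\geq2$ there are a Galois extension $\widetilde M/K_0$ with group $\widetilde\Delta$, and a finite set $T$ of primes of $K_0$ not above $p$, such that:
\begin{enumerate}
\item[$(i)$] $K_0\supset\Q(\mu_{p^a})$, $[\widetilde M:\Q(\mu_{p^a})]=N!$, and $\widetilde M$ has $N!$ places above $p$;
\item[$(ii)$] $\widetilde M/K_0$ is unramified outside $T$, and its inertia groups have order prime to $p$;
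\item[$(iii)$] for at least $t$ primes of $T$, the images of $\tau$ and $\varphi$ are an inertia generator and a Frobenius element at some prime above;
\item[$(iv)$] $d_p\A(M)=O(t\log t)$ for every subfield $M\subset\widetilde M$.
\end{enumerate}
\end{lemm}

\begin{proof}
We construct a polynomial $f=X^N+\sum_{i<N}a_iX^i\in\Z[X]$. Fixed congruences at $p$ and at three other primes ensure that $f$ splits over $\Q_p$ and has Galois group $S_N$.

Let $\ell_1,\dots,\ell_t$ be the first $t$ further primes $\ell>N$ with $\ell\equiv1\pmod{p^a}$ and $\varphi\tau\varphi^{-1}=\tau^\ell$. For each of them, $(\tau,\varphi)$ defines a tame homomorphism $G_{\Q_\ell}\to\widetilde\Delta\subset S_N$, hence an \'etale algebra of degree $N$. Its ring of integers is monogenic, as $\ell>N$, and its discriminant has valuation less than $N$. By Hensel's lemma, a congruence on $f$ modulo $\ell^{2N}$ forces $\Q_\ell[X]/(f)$ to be this algebra. Altogether we have congruences modulo an integer $m$ with $\log m=O(t\log t)$.

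A monic polynomial of degree $N$ without simple root has the form $g^2h^3$, and so depends on at most $N/2<N-2$ parameters. Hence a fixed non-zero $R\in\Z[a_2,\dots,a_{N-1}]$ vanishes on all such polynomials, in every characteristic. Choose $a_2,\dots,a_{N-1}$ of size $O(m)$ in the prescribed classes, with $R\neq0$. Then choose $a_0,a_1$ of size $m^{O(1)}$ in the prescribed classes, with $a_0\equiv0$ and $a_1\equiv1$ modulo each prime that divides the value of $R$ and not $m$. Now $f$ has a simple root modulo every prime not dividing $m$. So the inertia groups at such a prime fix a root of $f$, and meet $\widetilde\Delta$ trivially.

Let $\widetilde M$ be the splitting field of $f$ over $\Q(\mu_{p^a})$, let $K_0=\widetilde M^{\widetilde\Delta}$, and let $T$ be the set of primes above the $\ell_i$. Then $(i)$--$(iii)$ hold. The discriminant of $\widetilde M$ is $m^{O(1)}$, and Minkowski's bound gives $(iv)$.
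\end{proof}

From now on $M\subset\widetilde M$ is the subfield with $\Gal(M/K_0)=\Delta$, and $s=|S_p(M)|$. The $p$-adic places of $K_0$ split completely in $M$, and $2\leq s\leq N!$.

\subsection{The first base change}

For a Galois extension $M'/K'$ with group $\Delta$ and $\mu_{2p}\subset K'$, put
$$\nu(M')=\min\big\{\dim\ j\cdot\rec_w(M_w'^\times)\ :\ w|p,\ 0\neq j\in\fq_p[\Delta]\big\},$$
the dimensions being those of subspaces of $Z(M')$. Our aim is to make $\nu$ large compared with $\delta$.

\begin{prop}\label{first}
There is an integer $c$, depending only on $\Delta$ and $p$, with the following property. Fix $b\geq c$, and fix $a$ in Lemma \ref{base} with $[\Q(\mu_{p^a}):\Q]\geq2(b+c+1)$. Then there is a cyclic extension $K_1/K_0$ of degree $p^k\asymp t\log t$, totally split at $T$ and inert at the places above $p$, such that $M_1=MK_1$ satisfies
$$\delta(M_1)\leq cp^k+s,\qquad\nu(M_1)\geq(b-c)p^k.$$
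\end{prop}

\begin{proof}
\emph{Step 1: Selmer groups.} Let $k$ be arbitrary for the moment. Since $\mu_{2p}\subset K_0$, the group $K_0^\times/p^k$ injects into $K_0(\mu_{p^k})^\times/p^k$. So Chebotarev's theorem and Lemma \ref{char} give a character $\psi:G_{K_0}\to\Z/p^k$ which is trivial at $T$, unramified of order $p^k$ at each $v|p$, and ramified at a single prime $q_0$. We shall modify $\psi$ so that it is also totally ramified at a set $Q$ of primes which split completely in $M$. Initially $Q=\emptyset$.

For $v|p$, choose $B_v\subset H^1(K_{0,v},\fq_p)$ of dimension $b+1$, spanned by the unramified class and $b$ units. For a finite $\fq_p[\Delta]$-module $V$, define $\Sel(V)\subset H^1(K_0,V)$ by the following local conditions:
\begin{itemize}
\item $B_v\otimes V$ at $v|p$;
\item $(\psi\bmod p)\otimes V$ at $v\in Q$;
\item no condition at $q_0$, and unramified at all other primes.
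\end{itemize}
At $p$ and $Q$ the local action on $V$ is trivial, and elsewhere inertia acts through a group of order prime to $p$. It follows that $\dim\Sel(V)$ is subadditive in short exact sequences.

Let $\Sel^\perp(V)\subset H^1(K_0,V^\vee)$ be the dual Selmer group. For $V$ simple, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\begin{equation}\label{wiles}
\dim\Sel^\perp(V)\geq\big(r_2(K_0)-b\,|S_p(K_0)|-1\big)\dim V\geq c.
\end{equation}
For $Q=\emptyset$ and $V$ simple, restriction to $M$ shows that $\dim\Sel(V)\leq|\Delta|\,d_p\A(M)+O(1)$. So these dimensions are bounded by an integer $h\asymp t\log t$ independent of $k$. We now take $k$ minimal with $p^k\geq3h$.

\smallskip
\emph{Step 2: lowering the ranks.} Put $M^+=M(\mu_{p^k})$. Let $V$ be simple and let $H\subset H^1(K_0,V)$ be a finite subspace. The kernel of restriction to $M^+$ has dimension at most $c_0=|\Delta|(|\Delta|+1)$. If $y\in H$ has non-zero restriction, that restriction is a surjection $G_{M^+}\to V$.

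Choose $g_1,g_2\in G_{M^+}$ at random. By the last remark, a given non-zero linear form on $V^2$ kills all the $(y(g_1),y(g_2))$, $y\in H$, with probability at most $p^{c_0-\dim H}$. So evaluation $H\to V^2$ fails to be onto with probability at most $p^{2|\Delta|+c_0-\dim H}$. Fix $c_1=c_1(\Delta,p)$ so that this is less than $1/(2|\Delta|)$ when $\dim H\geq c_1$, and put
$$c=|\Delta|(c_1+|\Delta|)+|\Delta|+1.$$
By \eqref{wiles} we can choose $g_1,g_2$ such that, for all simple $V$, the map $\Sel^\perp(V)\to(V^\vee)^2$ is onto, and $\Sel(V)\to V^2$ is onto whenever $\dim\Sel(V)\geq c_1$.

Put $g_3=(g_1g_2)^{-1}$. Choose new primes $q_1,q_2,q_3$ whose Frobenius elements agree with the $g_i$ in a large enough finite extension. By Lemma \ref{char} there is a character which is trivial at $p$, $T$, $Q$ and $q_0$, totally ramified at the $q_i$, and unramified elsewhere. Add it to $\psi$, and add the $q_i$ to $Q$.

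Let $y$ be in the new Selmer group. By reciprocity, its ramification at $q_1,q_2,q_3$ is orthogonal to the image of the old $\Sel^\perp(V)$ in $(V^\vee)^3$. So it lies in a fixed space of dimension at most $\dim V$. If $y$ is unramified at the $q_i$, it is locally trivial there, and so lies in the kernel of the old map $\Sel(V)\to V^2$. Consequently $\dim\Sel(V)$ increases by at most $\dim V$, and it decreases strictly if it was at least $c_1$.

After $h$ such steps, $\dim\Sel(V)\leq c_1+|\Delta|$ for all simple $V$. Hence
\begin{equation}\label{small}
\dim\Sel(\fq_p[\Delta])\leq|\Delta|(c_1+|\Delta|),\qquad|Q|=3h\leq p^k.
\end{equation}

\smallskip
\emph{Step 3: the field $M_1$.} Let $K_1$ be cut out by $\psi$, and put $C=\Gal(K_1/K_0)$. The behaviour at $p$ shows that $\Gal(M_1/K_0)=\Delta\times C$. For $v|p$, the $b$ units chosen in $B_v$ are norms from the unramified extension $K_{1,v}$, and they remain independent in $K_{1,v}^\times/p$. So their preimages under the norm generate a free $\fq_p[C]$-module of rank $b$, whose invariants are the image of $B_v$. For $w|v$, call this module $\widetilde B_w\subset M_{1,w}^\times/p$.

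Let $W\subset H^1(G_p(M_1),\fq_p)$ consist of the classes which lie in $\widetilde B_w$ for all $w|p$. Let $W_0\subset W$ consist of those which are locally trivial above $Q$. Its codimension is at most $|\Delta||Q|$. By inflation--restriction, a subspace of codimension at most $1$ of $W_0^C$ consists of restrictions of classes in $H^1(M,\fq_p)=H^1(K_0,\fq_p[\Delta])$. These classes satisfy the local conditions defining $\Sel(\fq_p[\Delta])$. Since $\dim W_0\leq p^k\dim W_0^C$, \eqref{small} gives $\dim W\leq cp^k$.

The space $W$ contains $\Hom(\Cl'(M_1),\fq_p)$, so \eqref{delta} gives the bound for $\delta(M_1)$. By (C2), the kernel of $\bigoplus_w\widetilde B_w\to Z(M_1)$ is the image of $W$. As $\Delta$ permutes the places $w$ freely, every $j\neq0$ maps $\widetilde B_w$ injectively into this direct sum. This gives the bound for $\nu(M_1)$.
\end{proof}

\subsection{The second base change}

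Put $\delta=\delta(M_1)$. We have $\delta\geq s-1\geq1$.

\begin{prop}\label{second}
Let $d\geq8\delta\log p$ be an integer, and suppose that $\nu(M_1)>((s+1)d+1)|\Delta|$. Then there is an extension $K_2/K_1$ of degree $p$, totally split at $T$ and linearly disjoint from $M_1$, such that $M_2=M_1K_2$ has the following properties.
\begin{enumerate}
\item[$(i)$] $\delta(M_2)=\delta$.
\item[$(ii)$] There are $x_1,\dots,x_d\in H^1(G_p(M_2),\fq_p)$ such that, for every non-zero family $(y_\sigma)_{\sigma\in\Delta}$ in $Y(M_2)$, the elements
$$\theta_i=\sum_{\sigma\in\Delta}\sigma x_i\cup y_\sigma\qquad(1\leq i\leq d)$$
span a subspace of $Z(M_2)$ of dimension at least $d/4-\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Choose $e_1,\dots,e_d\in\Cl'(M_1)/p$ such that every non-zero linear form is non-zero on at least $d/4$ of them. This is possible: there are fewer than $p^\delta$ such forms, and by Hoeffding's inequality a random choice fails for a given one with probability at most $\exp(-d/8)$.

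Next choose $a_i\in Z(M_1)$ above $e_i$, and $\xi_{i,w}\in M_{1,w}^\times$ for $w|p$, such that
\begin{equation}\label{free}
\text{the $(s+1)d$ elements $a_i$, $\rec_w(\xi_{i,w})$ are linearly independent over $\fq_p[\Delta]$.}
\end{equation}
We choose them one at a time, each in a coset of some $\rec_w(M_{1,w}^\times)$. For a given $j\neq0$, the hypothesis on $\nu(M_1)$ shows that $j$ maps a proportion less than $p^{-|\Delta|}$ of this coset into the submodule already generated. So some choice works for all $j$.

By the theorems of Chebotarev and Dirichlet, there are primes $\q_i,\q_i'$ of $M_1$ and elements $x_i\in M_1^\times$ such that:
\begin{itemize}
\item $\Frob_{\q_i}=a_i$, and the divisor of $x_i$ outside $p$ is $\q_i+\q_i'$;
\item $x_i\equiv\xi_{i,w}$ modulo $p$th powers for $w|p$, and $x_i$ is a local $p$th power above $T$;
\item these $2d$ primes lie above distinct primes of $K_1$, not in $T$ and not above $p$, which split completely in $M_1$.
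\end{itemize}
Now let $Q$ denote the set of their conjugates under $\Delta$. By reciprocity, $\Frob_{\q_i'}=-a_i-\sum_w\rec_w(x_i)$. By \eqref{free} the Frobenius elements of $Q$ are linearly independent, so (C3) gives $H^1_c(M_1,Q)=Y(M_1)$.

Put $\alpha=N_{M_1/K_1}(x_1\cdots x_d)$ and $K_2=K_1(\sqrt[p]\alpha)$. Then $T$ splits in $K_2$, and outside $p$ the extension $M_2/M_1$ is ramified exactly at $Q$. In particular the $x_i$ define classes in $H^1(G_p(M_2),\fq_p)$.

\smallskip
\emph{Step 2: cup products over $M_1$.} Let $(y_\sigma)$ be a non-zero family in $Y(M_1)$, and define $\theta_i\in H^2_c(M_1,Q)$ by the formula in $(ii)$. We claim that the $\theta_i$ span a space of dimension at least $d/4$, and that $\sum_i\theta_i\neq0$.

Suppose first that $\bar y_\sigma\neq0$ for some $\sigma$. By (C4), the residue of $\theta_i$ at $\sigma\q_i$ is $\pm\bar y_\sigma(\sigma e_i)$, which is non-zero for at least $d/4$ values of $i$. The other $\theta_{i'}$ have no residue at $\sigma\q_i$. The claim follows in this case.

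Otherwise each $y_\sigma$ comes from a vector $(\lambda_{\sigma,w})_w$, and one of these vectors is not constant. Up to sign, $\theta_i$ is the image of $\sum_{\sigma,w}\lambda_{\sigma,\sigma w}\,\sigma\rec_w(x_i)$. By (C3), the kernel of $Z(M_1)\to H^2_c(M_1,Q)$ is generated over $\fq_p[\Delta]$ by the $a_i$ and the sums $\sum_w\rec_w(x_i)$. By \eqref{free}, all the $\theta_i$ are then linearly independent. This proves the claim.

Taking all the $y_\sigma$ equal, we find that $y\mapsto\alpha\cup y$ is injective on $Y(M_1)$.

\smallskip
\emph{Step 3: passage to $M_2$.} Let $C=\Gal(M_2/M_1)=\langle g\rangle$ and $Y'=H^1_c(M_2,Q)$. As $H^0_c=0$, the Hochschild--Serre spectral sequence gives $Y(M_1)=(Y')^C$ and an exact sequence
$$0\to H^1(C,Y')\to H^2_c(M_1,Q)\to H^2_c(M_2,Q).$$
For $y\in(Y')^C$, the class $\alpha\cup y$ is the image of the cup product in $H^1(C,Y')$, which vanishes if $y\in(g-1)Y'$. By Step 2, $(g-1)Y'$ has no non-zero invariant element, so it is zero. Thus $Y'=Y(M_1)$. Since $Y(M_2)$ injects into $Y'$, we get $Y(M_2)=Y(M_1)$, which proves $(i)$. Finally $H^1(C,Y')$ has dimension $\delta$, and $(ii)$ follows from Step 2.
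\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: the constants.} Put $e=\dim\Pi$ and $d=8p\delta(1+e+e^2)$. By Proposition \ref{first}, $d\leq c_2p^k$, where $c_2=8p(c+N!)(1+e+e^2)$ does not depend on $a$, $b$ or $t$. We first fix $b>c+((N!+1)c_2+1)|\Delta|$, and then fix $a$ as in Proposition \ref{first}. Then Proposition \ref{second} applies for every $t$.

Let $G=\Gal(M_2^{(p)}/K_2)$ and $G^0=G_p(M_2)$, so that $G/G^0=\Delta$. Outside $p$, the inertia groups in $G$ inject into $\Delta$ and have order prime to $p$. Hence every open pro-$p$ subgroup of $G$ is the group $G_p$ of its fixed field. In particular ${\rm cd}_pG\leq2$, and we are in the situation of \S\ref{lifts}. Since $\widetilde M/M$ is an unramified $p$-extension, $\widetilde M$ defines a homomorphism $\rho_0:G\to\widetilde\Delta\subset\G/C_2$ over $\Delta$. Let $x_0\in H^1(G^0,\Pi)$ be its class.

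\smallskip
\emph{Step 2: twisting $\rho_0$.} For $u=(u_i)\in\Pi^d$ put
$$\bar z(u)=\sum_i{\rm cor}(x_i\otimes u_i)\in H^1(G,\Pi),\qquad x(u)=x_0+\sum_{i,\sigma}\sigma x_i\otimes\sigma u_i\in H^1(G^0,\Pi).$$
The obstruction to lifting $\bar z(u)$ to $H^1(G,P^{\rm ab})$ lies in $H^2(G,pP^{\rm ab})[p]$, which has dimension at most $\delta e$. So it vanishes on a subspace $U\subset\Pi^d$ of codimension at most $\delta e$. Choose lifts $z_1,\dots,z_m$ for a basis of $U$. If $u\in U$ has coordinates $\varepsilon_l\in\{0,\dots,p-1\}$, put $z(u)=\sum\varepsilon_lz_l$.

Twisting $\rho_0\bmod C_1$ by $z\in H^1(G,P^{\rm ab})$ gives a homomorphism $G\to\G/C_1$. The obstruction $o(z)\in H^2(G,C_1/C_2)$ to lifting it to $\G/C_2$ is the coboundary of $z$ for the central extension $P/C_2$ of $P^{\rm ab}$, on which $G$ acts through $\rho_0$. One has $o(0)=0$, and $o(z+z')-o(z)-o(z')$ is bi-additive: up to sign, it is the cup product for the commutator pairing (Zarhin; see \cite[\S2]{PR}).

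So $o(z(u))=0$ is a system of at most $\delta e^2$ equations of degree at most $2$ over $\fq_p$ in the $\varepsilon_l$, and $u=0$ is a solution. By Warning's second theorem \cite[Theorem 6.11]{LN}, it has at least $p^{m-2\delta e^2}$ solutions. Therefore, for a proportion at least $p^{-\delta e-2\delta e^2}$ of all $u\in\Pi^d$, the class $x(u)$ comes from a homomorphism $G\to\G/C_2$.

\smallskip
\emph{Step 3: richness.} Let $Z_0\subset Z(M_2)$ be the annihilator of the image of $H^1(G^0,\Z_p)$. It has dimension at most $\delta$. By (C2), $x(u)$ fails to be rich exactly when $x(u)\cup\eta\in Z_0$ for some non-zero $\eta\in\Hom(\Pi,Y(M_2))$. For fixed $\eta$, the linear part of $u\mapsto x(u)\cup\eta$ is
$$u\longmapsto\sum_{i,\sigma}\sigma x_i\cup\eta(\sigma u_i).$$
It has rank at least $d/4-\delta$, by Proposition \ref{second} applied to $y_\sigma=\eta(\sigma u')$ for some $u'\in\Pi$ with $\eta(u')\neq0$. There are fewer than $p^{\delta e}$ choices of $\eta$. So the proportion of $u$ for which $x(u)$ is not rich is at most $p^{\delta e+2\delta-d/4}$. By our choice of $d$, this is less than $p^{-\delta e-2\delta e^2}$.

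Hence there is a rich homomorphism $G\to\G/C_2$. By Proposition \ref{lift} there is a rich, and so surjective, homomorphism $\rho:G\to\G$.

\smallskip
\emph{Step 4: the tower.} Fix an open subgroup $H\subset\G$ with a surjection onto $\Gamma$. Passing to a Sylow subgroup, we may take $H$ pro-$p$. Let $K$ be the fixed field of $\rho^{-1}(H)$, and let $L/K$ be the resulting $\Gamma$-extension. It is unramified outside $p$, and
$$[K:\Q]=[\G:H]\,[K_0:\Q]\,p^{k+1}\asymp t\log t.$$

Let $K'$ be a finite layer of $L/K$, corresponding to $H'\subset H$. By Shapiro's lemma and Lemma \ref{stab},
$$H^2(G_p(K'),\fq_p)=H^2(G,\fq_p[\G/H'])\simeq H^2(G,\fq_p[\G/PH']).$$
The last group is a quotient of $H^2(G,\fq_p[\Delta])=H^2(G^0,\fq_p)$. By \eqref{delta}, $d_p\A(K')\leq\delta+1$. This proves $(i)$.

Since $T$ splits completely in $K_2$, at least $tp^{k+1}$ primes $v$ of $K_2$ have an inertia generator and a Frobenius element whose images under $\rho$ are $\tau'\in\tau P$ and $\varphi'\in\varphi P$. The order of $\tau'$ is prime to $p$. By the Schur--Zassenhaus theorem, we may assume $\tau'=\tau$ after conjugating by an element of $P$. Then $\varphi'$ has finite order by Proposition \ref{cover}. So the decomposition group of $v$ in $\G$ is finite. As $\Gamma$ is torsion-free, every prime of $K$ above $v$ splits completely in $L$.

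If $\Gamma$ is solvable then $\tau=1$, and the same argument applies to every prime $v\nmid p$ of $K_2$ which is unramified in $M_2$ with Frobenius $\varphi P$. These primes have positive density. This proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $L/K$ be given by Theorem \ref{B}. By $(i)$, $\X(L/K)/p$ is finite, so $\X(L/K)$ is negligible. By $(ii)$, for large $t$ the number of split primes exceeds $r_2(K)$ by an amount $\gg t^2\log t$. So Proposition \ref{principle} applies to $n$ for some $t\ll\sqrt{(n+2)/\log(n+2)}$, and then
$$[F:\Q]=p\,[K:\Q]\ll t\log t\ll\sqrt{(n+2)\log(n+2)}.$$
If $\Gamma$ is solvable, a single extension $L/K$ serves for all $n$.
\end{proof}

\section{Complements}

\subsection{Class groups and split primes}

The extensions $L'/F$ of Theorem \ref{A} also satisfy $r(\X(L'/F))=n$. By Perbet's formula \cite{Pe}, their layers $F_i=(L')^{\Gamma_i}$ satisfy
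$$\lim_{i\to\infty}\frac{d_p\A(F_i)}{[F_i:F]}=n.$$

The lower bound of \cite{HM} for the number of split primes extends, with a different exponent, to all solvable groups and all $p$.

\begin{prop}
If $\Gamma$ is solvable, there are an integer $m$ and a $\Gamma$-extension $L/K$, unramified outside $p$, in which $\gg x^{1/m}/\log x$ primes of norm at most $x$ split completely, for $x$ large.
\end{prop}

\begin{proof}
Take $m=[K:K_2]$. We have found a set of primes $v$ of $K_2$ of positive density such that the primes of $K$ above $v$ split completely in $L$. These primes have norm at most $N(v)^m$.
\end{proof}

\subsection{On the degree of the base field}\label{degree}

The parameter $t$ enters the degree of $K$ only through the bound for $d_p\A(M)$ in Lemma \ref{base}$(iv)$. If the fields of that lemma could be chosen with $d_p\A(M)$ bounded as $t\to\infty$, the same proof would answer the Question of the introduction positively for every $\Gamma$. We do not know how to make such a choice. Some control of this kind is needed for our method: since $\dim H^1(G^0,\fq_p)=r_2(M_2)+1+\delta$, a rich class can exist only if $(e-1)\delta\leq r_2(M_2)+1$.

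\end{document}
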